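\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\UAR}{\mathrm{UAR}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\clip}{\mathrm{clip}}

\title{A Market Among Bandits:\\ Envy-Free Online Division with $\sqrt{T}$ Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online fair division with bandit feedback. Items arrive one at a time, a player's value for an item is seen only if that player receives it, and the allocation must be envy-free in expectation in every round. When efficiency is measured by utilitarian welfare, this requirement is known to force regret of order $T^{2/3}$. We show that it does not when efficiency is measured by Nash welfare, that is, against the competitive equilibrium from equal incomes. With $n$ players and $m$ item types, our polynomial-time algorithm is exactly envy-free in all rounds with high probability and has regret $\tilde O(n^{3/2}\sqrt{mT})$. None of the three exponents can be lowered, and for two item types the bound is tight up to a constant. No other objective admits this rate: every concave, strictly increasing welfare function that is not a function of the Nash product has regret $\Omega(T^{2/3})$ under envy-freeness. The $\sqrt T$ rate extends to infinitely many item types, with linear values and an unknown arrival distribution. Our main tool is a market equilibrium for players whose values are known only up to intervals.
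\end{abstract}

\section{Introduction}

A food bank receives donations one at a time and must send each to a pantry before it spoils. It would like to treat the pantries fairly, and to send food where it is most useful. Both aims depend on what the pantries want, and the bank finds this out only by sending them food and hearing back. This is the problem of \emph{online fair division with bandit feedback}.

If the values were known, there would be a classical solution. The competitive equilibrium from equal incomes is \emph{envy-free}: no player prefers another's share to their own. It is also Pareto efficient, and it can be computed by maximizing \emph{Nash welfare}, the geometric mean of the players' utilities \cite{EG59,Var74}.

When the values must be learned, existing results give up either fairness or speed. Yamada et al.\ \cite{YKAI24} approach the optimal Nash welfare with $\tilde O(\sqrt T)$ regret over $T$ rounds, but impose no fairness constraint along the way. Procaccia, Schiffer and Zhang \cite{PSZ24} require envy-freeness in expectation in every round, and show that the optimal regret for utilitarian welfare is then $\tilde\Theta(T^{2/3})$. Schiffer and Zhang \cite{SZ25} recover the $\sqrt T$ rate for normalized values by weakening envy-freeness to proportionality, and prove that normalization does not help with envy-freeness itself.

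There is a natural reason to expect envy-freeness to be expensive. Whether a player is envious depends on their values for the items that \emph{other} players receive, and these are the values that bandit feedback hides. This leads to our question: \emph{for which notions of efficiency, if any, can an algorithm learn at the usual $\sqrt T$ rate without ever creating envy?}

\subsection{Our Results}

The answer is Nash welfare and, among concave, strictly increasing welfare functions, essentially nothing else.

Our main result (Theorem~\ref{thm:main}) is a polynomial-time algorithm that, with high probability, is exactly envy-free in expectation in every round and has Nash welfare regret $O(n^{3/2}\sqrt{mT\log(nmT)})$. The hidden constant depends only on a lower bound on each player's average value. The algorithm does not need to know this bound or the distribution of item types, and individual mean values may be zero. Theorem~\ref{thm:linear} removes the assumption of finitely many types: if values are linear in $d$ item features, the regret is $\tilde O(n^{5/2}d\sqrt T)$.

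We complement these results with two kinds of lower bound. Theorem~\ref{thm:dichotomy} is a dichotomy. A concave, strictly increasing welfare function admits $\tilde O(\sqrt T)$ regret under envy-freeness if it is a function of the product of the utilities, and otherwise its regret is $\Omega(T^{2/3})$. The utilitarian lower bound of \cite{PSZ24} is one case. Theorem~\ref{thm:tight} shows that the exponents of $n$, $m$ and $T$ in our main result are each optimal. For two item types the minimax regret is $\Theta(n^{3/2}\sqrt{T\log T})$, which exceeds what is achievable without the constraint by a factor of order $n$.

\begin{center}
\begin{tabular}{llll}
\toprule
 & Constraint in each round & Objective & Regret\\
\midrule
\cite{PSZ24} & envy-freeness & utilitarian & $\tilde\Theta(T^{2/3})$\\
\cite{SZ25} & proportionality (normalized) & utilitarian & $\tilde O(n^5m^3\sqrt T)$\\
\cite{YKAI24} & none & Nash & $\tilde O(\mathrm{poly}(n,m)\sqrt T)$\\
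Theorem~\ref{thm:main} & envy-freeness & Nash & $\tilde O(n^{3/2}\sqrt{mT})$\\
Theorem~\ref{thm:dichotomy} & envy-freeness & any other & $\Omega(T^{2/3})$\\
\bottomrule
\end{tabular}
\end{center}

Both algorithms rest on a statement about offline fair division (Lemma~\ref{lem:market}). Suppose each value is known only up to an interval. Then some allocation is envy-free for all values in the intervals, and its loss in Nash welfare is controlled by the players' uncertainty about \emph{their own} shares. Playing the allocation reduces exactly this uncertainty.

\subsection{Related Work}

\textbf{Online Fair Division.}
Benad\`e et al.\ \cite{BKPPZ24} and Gao et al.\ \cite{GKP21} combine fairness and efficiency for stochastic arrivals when values are observed before allocation. Our model and fairness requirement are those of \cite{PSZ24}, and our objective is that of \cite{YKAI24}, although we measure it round by round. Guo et al.\ \cite{GKGJS22} learn competitive equilibria of exchange economies from bandit feedback. They bound the cumulative violation of the equilibrium conditions by $\tilde O(\sqrt T)$, whereas we allow no envy in any round. Verma et al.\ \cite{VSYL24} study items described by features, and leave envy-freeness in that setting as a direction for future work.

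\textbf{Fairness in Multi-armed Bandits.}
Joseph et al.\ \cite{JKMR16} require that a worse arm is never favored over a better one. They chain overlapping confidence intervals together, play uniformly within the top chain, and show that a cubic dependence on the number of arms is necessary. We borrow the chains, and our lower bound in $n$ is modeled on theirs. Their fairness notion differs from envy-freeness. What is new here is that chaining does yield exact envy-freeness once the players' values are rescaled by suitable equilibrium weights. Enlarging the exploration bonus to make up for a conservative feasible set is an idea from safe linear bandits \cite{PGBJ21}. That work needs a safe action with slack, which envy-freeness does not provide.

\textbf{Markets and Nash Welfare.}
Finding an equilibrium as a fixed point in welfare weights goes back to Negishi \cite{Neg60}. Murray et al.\ \cite{MKPS20} study markets in which buyers maximize worst-case utility over an uncertainty set; this does not ensure envy-freeness for each valuation in the set. Offline allocation of indivisible items from noisy values is studied in \cite{DHM26,LLSS26}. Nash welfare has been characterized as the only welfare function whose maximizers are fair \cite{SS19,Suk23,YS23}. Our characterization is statistical: fairness is imposed as a constraint for every objective, and the objectives differ in how fast they can be learned.

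\section{Model}

\subsection{Online Allocation With Unknown Values}

There are $n\ge2$ players, $m$ item types and $T\ge2$ rounds. An \emph{allocation} is a nonnegative $n\times m$ matrix $X$ whose columns sum to one. We write $X_i$ for its $i$th row, and $\UAR$ for the allocation with all entries $1/n$.

In round $t$ the algorithm chooses an allocation $X^t$ based on the history $\mathcal H_t$, which includes its random seed. An item then arrives. Its type $k_t$ equals $k$ with probability $q_k$, independently of the past. The item goes to player $i_t=i$ with probability $X^t_{ik_t}$. The algorithm observes $k_t$, $i_t$ and the recipient's value. Player $i$'s values for items of type $k$ are i.i.d.\ and $1$-sub-Gaussian with mean $\mu_{ik}\in[0,1]$, independently of everything else.

Let $V_{ik}=q_k\mu_{ik}$, so that $u_i(X)=V_i\cdot X_i$ is player $i$'s expected utility in one round. We assume that $\sum_kV_{ik}\ge a>0$ for every $i$. This is weaker than the assumption in \cite{PSZ24} that every mean is at least $a$. The algorithm knows none of $q$, $\mu$ and $a$. Our lower bounds hold even when $q$ is known to be uniform and the values are Gaussian with variance one.

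\subsection{Fairness Notions}

\begin{definition}
An allocation $X$ is \emph{envy-free} for $V$ if $V_i\cdot X_i\ge V_i\cdot X_j$ for all $i,j$.
\end{definition}

For the true matrix $V$, this is the envy-freeness in expectation of \cite{PSZ24}. Averaging over $j$ gives proportionality, $V_i\cdot X_i\ge\frac1n\sum_kV_{ik}$. The allocation $\UAR$ is envy-free for every $V$.

\subsection{Regret and Problem Formulation}

For a nonnegative matrix $V$, define
\[
\NW(X;V)=\Big(\prod_{i=1}^n V_i\cdot X_i\Big)^{1/n},\qquad \OPT(V)=\max_X\NW(X;V).
\]
When every row of $V$ is nonzero, the maximizers are the competitive equilibria from equal incomes, and they are envy-free \cite{EG59,Var74}. So $\OPT(V)$ is the optimum with or without the fairness constraint.

\begin{definition}
The \emph{regret} of an algorithm is $R_T=\sum_{t=1}^Tr_t$, where
\[
r_t=1-\frac{\NW(X^t;V)}{\OPT(V)}\in[0,1].
\]
An algorithm \emph{achieves regret $R$ without envy} on a class of instances if, on each of them, with probability at least $1-1/T$ all of $X^1,\dots,X^T$ are envy-free for $V$ and $R_T\le R$.
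\end{definition}

Low regret gives guarantees that involve no comparison between players.

\begin{observation}\label{obs:pareto}
Let $\delta=R_T/T<1$ and $\bar X=\frac1T\sum_tX^t$, and let $u^*_i$ be player $i$'s equilibrium utility. No allocation gives every player $i$ more than $u_i(\bar X)/(1-\delta)$. Moreover, $\sum_i\big(\sqrt{u_i(\bar X)/u_i^*}-1\big)^2\le2n\delta$.
\end{observation}

\begin{proof}
By concavity, $\NW(\bar X;V)\ge(1-\delta)\OPT(V)$, which gives the first claim. Put $x_i=u_i(\bar X)/u_i^*$. First-order optimality of the equilibrium gives $\sum_ix_i\le n$, and the AM--GM inequality gives $\sum_i\sqrt{x_i}\ge n\sqrt{1-\delta}\ge n(1-\delta)$. Now expand the squares.
\end{proof}

\section{Fairness Machinery}

In this section $L\le U$ are nonnegative $n\times m$ matrices, and each row sum $s_i=\sum_kU_{ik}$ is positive. They will later be confidence bounds on $V$.

\begin{definition}
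An allocation $X$ is \emph{robustly envy-free} if it is envy-free for every $V$ with $L\le V\le U$. The \emph{width} of $X$ is
\[
\omega(X)=\sum_{i=1}^n\frac{(U_i-L_i)\cdot X_i}{s_i}.
\]
\end{definition}

The width does not count a player's uncertainty about types that the player does not receive.

\begin{lemma}\label{lem:market}
There is a robustly envy-free allocation $X$ with
\[
\NW(X;L)\ \ge\ \big(1-n\,\omega(X)\big)\,\OPT(U).
\]
\end{lemma}

The proof builds a market with artificial money. Each player has a weight that converts value into money. Each type is offered at a price that does not lie in the interior of any weighted interval, so we know who is willing to pay it, and those players share the type equally. No player then envies another's share and payment taken together. We choose the weights so that all payments are equal, and the money cancels.

\begin{proof}
Assume first that all entries of $L$ are positive.

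\emph{Step 1: Blocks.} Let $\Delta$ be the set of $\beta\in\R^n_{\ge0}$ with $\sum_i\beta_i=1$. For $\beta\in\Delta$, a type $k$ and a nonempty set $S$ of players, put
\[
I_{ik}=[\beta_iL_{ik},\,\beta_iU_{ik}],\qquad h_k=\max_i\beta_iU_{ik}>0,\qquad p_k(S)=\min_{i\in S}\beta_iL_{ik}.
\]
All of these depend continuously on $\beta$. Call $S$ a \emph{block} for $k$ at $\beta$ if
\begin{equation}\label{eq:block}
\bigcup_{i\in S}I_{ik}=[p_k(S),h_k]\qquad\text{and}\qquad\beta_jU_{jk}\le p_k(S)\ \text{ for all }j\notin S.
\end{equation}
We need three facts.
\begin{enumerate}
\item[(i)] \emph{A block exists for each $k$ and $\beta$.} Take the connected component of $\bigcup_iI_{ik}$ that contains $h_k$, and let $S$ consist of the players whose intervals lie in it.
\item[(ii)] \emph{For fixed $k$ and $S$, the set of $\beta$ at which $S$ is a block is closed.} The second condition in \eqref{eq:block} is closed. For the first, let $\beta^r\to\beta$, where $S$ is a block at each $\beta^r$. A point of the limiting interval $[p_k(S),h_k]$ is a limit of points of the corresponding intervals for $\beta^r$. Along a subsequence, these points are covered by the same player $i\in S$, so the limit lies in $I_{ik}$. The reverse inclusion always holds.
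\item[(iii)] \emph{If $S$ is a block, then $p_k(S)>0$, and hence $\beta_i>0$ for all $i\in S$.} Each $I_{ik}$ either equals $\{0\}$ or has a positive left endpoint. Finitely many such intervals cannot cover $[0,h_k]$.
\end{enumerate}

\emph{Step 2: Equal payments.} Let $\Lambda$ be the set of tuples $\lambda=(\lambda_1,\dots,\lambda_m)$ of probability distributions on nonempty sets of players. Define an allocation and payments by
\[
X_{ik}=\sum_{S\ni i}\frac{\lambda_k(S)}{|S|},\qquad \pi_i=\sum_k\sum_{S\ni i}\frac{\lambda_k(S)}{|S|}\,p_k(S).
\]
Consider the correspondence on $\Delta\times\Lambda$ that sends $(\beta,\lambda)$ to the set of $(\beta',\lambda')$ such that $\beta'$ is supported on the players with the smallest payment $\pi_i(\beta,\lambda)$, and each $\lambda'_k$ is supported on the blocks for $k$ at $\beta$. Its values are convex, and they are nonempty by (i). Its graph is closed by (ii) and the continuity of $\pi$. Kakutani's theorem \cite{Kak41} therefore gives a fixed point $(\beta,\lambda)$, which we use from now on.

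The total payment is $P=\sum_i\pi_i=\sum_k\sum_S\lambda_k(S)p_k(S)$, and $P>0$ by (iii). Suppose some player has weight zero. By (iii), every such player belongs to no block and pays nothing, so the smallest payment is zero. Every player of positive weight makes the smallest payment. Hence $P=0$, a contradiction. So all weights are positive, and $\pi_i=P/n$ for all $i$.

\emph{Step 3: No envy.} Let $L\le V\le U$, and let $S$ be a block for $k$. If $i\in S$ then $\beta_iV_{ik}\ge p_k(S)$, and if $i\notin S$ then $\beta_iV_{ik}\le p_k(S)$. In both cases, for every $j$,
\[
\big(\beta_iV_{ik}-p_k(S)\big)\big(\mathbf 1_{i\in S}-\mathbf 1_{j\in S}\big)\ge0.
\]
Multiplying by $\lambda_k(S)/|S|$ and summing over $k$ and $S$ gives
\[
\beta_i\,V_i\cdot(X_i-X_j)\ge\pi_i-\pi_j=0.
\]
Since $\beta_i>0$, the allocation $X$ is robustly envy-free.

\emph{Step 4: Welfare.} Let $H=\sum_kh_k$ and $\Gamma=(\prod_i\beta_i)^{1/n}$. Every allocation $Y$ satisfies $\sum_i\beta_iU_i\cdot Y_i\le H$, so $\Gamma\cdot\OPT(U)\le H/n$ by the AM--GM inequality. By the definition of the prices, $\beta_iL_i\cdot X_i\ge\pi_i=P/n$, so $\Gamma\cdot\NW(X;L)\ge P/n$. Hence
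\[
\NW(X;L)\ge\frac PH\,\OPT(U).
\]
For a block $S$, the covering condition gives $h_k-p_k(S)\le\sum_{i\in S}\beta_i(U_{ik}-L_{ik})$. We also have $\sum_{S\ni i}\lambda_k(S)\le nX_{ik}$ and $\beta_is_i\le H$. Therefore
\[
H-P=\sum_k\sum_S\lambda_k(S)\big(h_k-p_k(S)\big)\le n\sum_i\beta_i(U_i-L_i)\cdot X_i\le nH\,\omega(X).
\]
This proves the lemma for positive $L$.

\emph{Step 5: Zero entries.} In general, add $\eta>0$ to every entry of $L$ and $U$, and let $X^\eta$ be the resulting allocation. Let $X$ be a limit point as $\eta\to0$. For $L\le V\le U$ we have $(V_i+\eta\mathbf 1)\cdot(X^\eta_i-X^\eta_j)\ge0$. These inequalities and the welfare bound pass to the limit by continuity.
\end{proof}

The algorithm does not have to compute the fixed point. Call $X$ \emph{certified} for $(L,U)$ if it is robustly envy-free and
\begin{equation}\label{eq:cert}
\NW(X;L)\ge\big(1-n\,\omega(X)-1/T\big)\OPT(U).
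\end{equation}

\begin{lemma}\label{lem:compute}
For rational $L$ and $U$, a certified allocation can be found in time polynomial in the input size and $\log T$.
\end{lemma}

\begin{proof}
Robust envy-freeness says that, for all $i$ and $j$,
\[
\sum_k\min\big\{L_{ik}(X_{ik}-X_{jk}),\ U_{ik}(X_{ik}-X_{jk})\big\}\ge0.
\]
With one extra variable for each minimum, this describes a polytope $\mathcal F$ using $O(n^2m)$ variables and linear constraints. Nash welfare is concave in $X$, and $\omega$ is linear. The ellipsoid method \cite{GLS88} maximizes such functions over a rational polytope, returning an exactly feasible point within additive error $\gamma$ of the optimum, in time polynomial in the input size and $\log(1/\gamma)$.

Take $\gamma=1/(2T)$. First compute a number $M$ with $\OPT(U)\le M\le(1+\gamma)\OPT(U)$. Then maximize
\[
\frac{\NW(X;L)}{M}+n\,\omega(X)
\]
over $\mathcal F$, to within $\gamma$. By Lemma~\ref{lem:market}, the maximum is at least $1/(1+\gamma)\ge1-\gamma$. So the point found has value at least $1-1/T$, which implies \eqref{eq:cert}.
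\end{proof}

\section{Algorithm and Regret Bounds}

Algorithm~\ref{alg:main} plays a certified allocation for its current confidence bounds. It has no separate exploration phase. Here $\clip$ denotes projection onto $[0,1]$, and $\ell=\ln(8nmT^2)$.

\begin{algorithm}[htb]
\caption{Certified Market}\label{alg:main}
\begin{algorithmic}
\State Play $X^1=\UAR$.
\For{$t=2,\dots,T$}
\State $N_{ik}\gets$ the number of items of type $k$ given to player $i$ so far
\State $\hat\mu_{ik}\gets\clip(\text{the average value observed for those items})$
\State $\mu^\pm_{ik}\gets\clip\big(\hat\mu_{ik}\pm\sqrt{2\ell/N_{ik}}\big)$, with $\mu^-_{ik}=0$ and $\mu^+_{ik}=1$ if $N_{ik}=0$
\State $\hat q_k\gets$ the fraction of past items that had type $k$
\State $c_t\gets\sqrt{\ell/(t-1)}$ and $q_k^\pm\gets\big(\max\{0,\sqrt{\hat q_k}\pm c_t\}\big)^2$
\State $L_{ik}\gets q_k^-\mu_{ik}^-$ and $U_{ik}\gets q_k^+\mu^+_{ik}$
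\State Play an allocation $X^t$ that is certified for $(L,U)$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:main}
Algorithm~\ref{alg:main} achieves regret $\frac{20}{a}\,n^{3/2}\sqrt{mT\ln(8nmT^2)}$ without envy.
\end{thm}

\begin{proof}
All entries of $U$ are positive, so a certified allocation always exists. For $t\ge2$, let $w_t=\mu^+_{i_tk_t}-\mu^-_{i_tk_t}\in[0,1]$, computed from the bounds of round $t$, and let
\[
\bar w_t=\E[w_t\mid\mathcal H_t]=\sum_{i,k}q_kX^t_{ik}(\mu^+_{ik}-\mu^-_{ik}).
\]
Consider three events.
\begin{itemize}
\item In every round, $\mu^-\le\mu\le\mu^+$. By the sub-Gaussian tail bound and a union bound over pairs and sample counts, this fails with probability at most $2nmTe^{-\ell}$.
\item In every round, $q^-\le q\le q^+$. The relative entropy between Bernoulli distributions with means $x$ and $y$ is at least $(\sqrt x-\sqrt y)^2$. So the Chernoff bound gives $\Pr(|\sqrt{\hat q_k}-\sqrt{q_k}|>c_t)\le2e^{-\ell}$, and the event fails with probability at most $2mTe^{-\ell}$.
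\item $\sum_t\bar w_t\le\sum_tw_t+\sqrt{2T\ell}$. By Azuma's inequality, this fails with probability at most $e^{-\ell}$.
\end{itemize}
With probability at least $1-1/T$ all three hold, and we assume this from now on. Then $L\le V\le U$ in every round, so every $X^t$ is envy-free.

Since $\NW(X^t;V)\ge\NW(X^t;L)$ and $\OPT(U)\ge\OPT(V)$, inequality \eqref{eq:cert} gives $r_t\le n\,\omega(X^t)+1/T$. To bound the width, note that $s_i\ge a$, that
\[
U_{ik}-L_{ik}\le q_k(\mu^+_{ik}-\mu^-_{ik})+(q^+_k-q^-_k),
\]
and that $q_k^+-q_k^-\le4c_t\sqrt{\hat q_k}+c_t^2$. Summing, and using $\sum_k\sqrt{\hat q_k}\le\sqrt m$, we obtain
\[
\omega(X^t)\le\tfrac1a\big(\bar w_t+4c_t\sqrt m+c_t^2m\big).
\]
It follows that
\begin{equation}\label{eq:round}
r_t\le\frac na\big(\bar w_t+5c_t\sqrt m\big)+\frac1T.
\end{equation}
Indeed, if $c_t\sqrt m\le1$ then $c_t^2m\le c_t\sqrt m$, and otherwise the right side of \eqref{eq:round} exceeds one.

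If the pair $(i_t,k_t)$ was seen $N$ times before round $t$, then $w_t\le4\sqrt{\ell/(N+1)}$. There are $nm$ pairs and $T$ observations, so $\sum_tw_t\le8\sqrt{nmT\ell}$ by the Cauchy--Schwarz inequality. Also $\sum_{t\ge2}c_t\le2\sqrt{T\ell}$. Summing \eqref{eq:round} and using $r_1\le1$,
\[
R_T\le2+\frac na\Big(8\sqrt{nmT\ell}+\sqrt{2T\ell}+10\sqrt{mT\ell}\Big)\le\frac{20n}{a}\sqrt{nmT\ell}.\qedhere
\]
\end{proof}

Rounding $L$ and $U$ outward to multiples of $1/(n^2mT)$ adds at most $1/a$ to the regret bound. By Lemma~\ref{lem:compute}, each round then takes time polynomial in $n$, $m$ and $\log T$.

\subsection{Infinitely Many Item Types}

Now suppose that each item is a vector $z$, drawn i.i.d.\ from an unknown distribution on the unit ball of $\R^d$. Player $i$'s value has mean $\mu_i(z)=\theta_i\cdot z$ and conditionally $1$-sub-Gaussian noise. The vector $\theta_i$ is unknown, with $\|\theta_i\|_2\le1$. We assume that $\mu_i(z)\ge0$ almost surely and that $\E[\mu_i(z)]\ge a$.

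An allocation is now a measurable map $X$ from items to distributions on players. Player $i$'s value for player $j$'s share is $\E[\mu_i(z)X_j(z)]$. Envy-freeness, Nash welfare and regret are defined from these values as before.

\begin{thm}\label{thm:linear}
In the linear model, there is an algorithm that achieves regret $\tilde O(n^{5/2}d\sqrt T/a)$ without envy.
\end{thm}

\begin{proof}[Proof sketch]
In each round we split the item space into $n$ bundles, by maximizing a smoothed Nash welfare for optimistic values on the items seen so far. Giving one bundle to each player might create envy. We instead treat the bundles as $n$ item types, form confidence intervals for their values, and play a certified allocation of the bundles. The full proof is in Appendix~\ref{app:linear}.
\end{proof}

\section{Lower Bounds}

We first show that the objective cannot be changed. A \emph{welfare function} is a concave function $W:(0,\infty)^n\to\R$ that is strictly increasing in each coordinate. Examples include utilitarian welfare and all weighted $p$-means with $-\infty<p\le1$ and positive weights. The \emph{$W$-regret} of a sequence of envy-free allocations is
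\[
\sum_{t=1}^T\Big(\max_{Y\text{ envy-free}}W(u(Y))-W(u(X^t))\Big).
\]
Since $W$ need not be scale invariant, we allow the means to range over a known interval $[a,b]$, as in \cite{PSZ24}.

\begin{thm}\label{thm:dichotomy}
Fix $n\ge2$ and a welfare function $W$.
\begin{enumerate}
\item[(a)] If $W(u)$ depends only on $\prod_iu_i$, then for all $m$ and $0<a\le b$, one can achieve $W$-regret $O(\sqrt{T\log T})$ without envy.
\item[(b)] Otherwise, there are constants $0<a<b$ and $c>0$ such that, for $m=n$ and all large $T$, no algorithm achieves $W$-regret below $c\,T^{2/3}(\ln T)^{1/3}$ without envy on all instances with means in $[a,b]$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof sketch]
Part (a) follows from Theorem~\ref{thm:main}. Part (b) generalizes the two-instance argument of \cite{PSZ24}. Suppose player 2 is indifferent between their own share and player 1's. To rule out envy, the algorithm must keep passing some of player 1's share to player 2. Passing a fraction $x$ changes welfare by $x(u_2\partial_2W-u_1\partial_1W)$, to first order. This vanishes at all utility vectors, for all pairs of players, only if $W$ is a function of the product. Otherwise there is an instance in which the transfer has a linear cost. See Appendix~\ref{app:dichotomy}.
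\end{proof}

We next return to Nash welfare and consider the dependence on $n$ and $m$.

\begin{thm}\label{thm:tight}
Suppose an algorithm achieves regret $R$ without envy on all instances with means in $[\frac14,\frac34]$.
\begin{enumerate}
\item[(a)] If $m=2$ and $T\ge n^3\ln T$, then $R\ge\frac1{80}\,n^{3/2}\sqrt{T\ln T}$.
\item[(b)] If $n=2$, $m$ is even and $T\ge m$, then $R\ge\frac1{16}\sqrt{mT}-1$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof sketch]
With two types, every envy-free allocation other than $\UAR$ correctly separates the players who like the first type more from those who like it less. If consecutive players differ by $\epsilon\approx\sqrt{n\ln T/T}$, no separation can be made safely. The algorithm is then stuck at $\UAR$, which loses $\Omega(n\epsilon)$ per round. Part (b) is a standard bound that does not use envy-freeness; a similar one appears in \cite{YKAI24}. See Appendix~\ref{app:tight}.
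\end{proof}

\begin{remark}
The extra factor $n$ in part (a) is caused by envy-freeness. To see this, drop the constraint, take $q^\pm=q$, and let $X^t$ maximize $\NW(\cdot\,;U)$. Put $\delta_i=(U_i-V_i)\cdot X^t_i/(U_i\cdot X^t_i)$. On the instances of Theorem~\ref{thm:tight}, valid confidence bounds give $\delta_i\le3/4$. Since $X^t$ is proportional for $U$, we have $U_i\cdot X_i^t\ge s_i/n$. Thus
\[
r_t\le-\frac1n\sum_i\ln(1-\delta_i)\le\frac4n\sum_i\delta_i\le4\,\omega(X^t),
\]
and the proof of Theorem~\ref{thm:main} gives regret $O(\sqrt{nmT\ell})$.
\end{remark}

\section{Discussion}

The $T^{2/3}$ lower bounds of \cite{PSZ24,SZ25} remain in force for utilitarian welfare. Our results show that they come from pairing envy-freeness with that objective. An algorithm can be envy-free in every round and still approach Pareto efficiency at the $\sqrt T$ rate.

Several questions remain. First, although each exponent in Theorem~\ref{thm:main} is optimal, we have not determined the minimax regret when $n$ and $m$ grow together. It may be closer to $\sqrt{n(n^2+m)T}$ than to $\sqrt{n^3mT}$. We also do not know the best dependence on $n$ in the linear model. Second, Observation~\ref{obs:pareto} shows that individual utilities converge to their equilibrium values, but only at rate $\tilde O(T^{-1/4})$. Finally, we have assumed additive values and truthful feedback. It would be interesting to know how much of the market in Lemma~\ref{lem:market} survives without these assumptions.

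\appendix

\section{Proof of Theorem~\ref{thm:linear}}\label{app:linear}

Write $\OPT^*$ for the supremum of the true Nash welfare over all allocations. In round $t\ge2$, let $\hat\E$ denote the average over the past items $z_1,\dots,z_{t-1}$. An expectation $\E$ of a function of $z$ is over a fresh item, with the history fixed. Put
\[
\rho=1+\sqrt{d\ln T+2\ln(4nT)},\qquad \xi=\xi_t=C\sqrt{\frac{nd^2\ln(ndT)}{t-1}},
\]
where $C\ge1$ is an absolute constant chosen below. Note that $\xi\ge\max\{1,\ln n\}/T$.

\subsection{The Algorithm}

Play $\UAR$ in round $1$. In each later round, proceed as follows.

\emph{Confidence bounds.} Let $v_s$ be the value observed in round $s$. With sums over the past rounds $s$ in which $i_s=i$, set
\[
G_i=I+\sum_sz_sz_s^\top,\qquad\hat\theta_i=G_i^{-1}\sum_sv_sz_s,\qquad M_i=\rho\,G_i^{-1/2},
\]
and define $\mu_i^\pm(z)=\clip(\hat\theta_i\cdot z\pm\|M_iz\|_2)$. If $\hat\E[\mu_j^+]\le\xi$ for some $j$, play $\UAR$. Otherwise continue; in this case $\xi<1$.

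\emph{Bundles.} Let $\beta\in(0,\infty)^n$ minimize the convex function
\[
\Phi(\beta)=\frac1T\,\hat\E\Big[\ln\sum_j e^{T\beta_j\mu_j^+(z)}\Big]-\frac1n\sum_j\ln\beta_j.
\]
A minimizer exists because $\Phi(\beta)\ge\xi\max_j\beta_j-\frac1n\sum_j\ln\beta_j$. Define the bundles
\[
B_j(z)=\frac{e^{T\beta_j\mu_j^+(z)}}{\sum_le^{T\beta_l\mu_l^+(z)}}.
\]

\emph{Market.} Define $n\times n$ matrices by
\[
L_{ij}=\max\big\{0,\hat\E[\mu_i^-B_j]-\xi\big\},\qquad U_{ij}=\hat\E[\mu_i^+B_j]+\xi.
\]
Find an allocation $Z$ that is certified for $(L,U)$, and play $X^t_i(z)=\sum_jZ_{ij}B_j(z)$.

We record two properties of the bundles. The first is the stationarity condition for $\Phi$. The second holds because a distribution on $n$ points has entropy at most $\ln n$:
\begin{equation}\label{eq:soft}
\beta_j\hat\E[\mu_j^+B_j]=\frac1n,\qquad\max_j\beta_j\mu_j^+(z)\le\sum_j\beta_j\mu_j^+(z)B_j(z)+\frac{\ln n}T.
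\end{equation}
Averaging the second property over past items and using the first gives
\begin{equation}\label{eq:beta}
\beta_j\hat\E[\mu_j^+]\le1+\frac{\ln n}T\le2.
\end{equation}
In particular, $\beta_j\le2/\xi\le2T$.

\subsection{The Good Event}

Each of the following three events has probability at least $1-1/(4T)$.

\emph{Valid bounds.} By \cite[Theorem~2]{APS11}, for a fixed player, with probability at least $1-\delta$ we have in all rounds
\[
\|G_i^{1/2}(\hat\theta_i-\theta_i)\|_2\le1+\sqrt{\ln\det G_i+2\ln(1/\delta)}.
\]
Take $\delta=1/(4nT)$ and a union bound over the players. Since $\det G_i\le T^d$, the right side is at most $\rho$. On this event, $\mu_i^-(z)\le\mu_i(z)\le\mu_i^+(z)$ for almost every $z$, and all entries of $\hat\theta_i$ and $M_i$ lie in $[-2\rho,2\rho]$.

\emph{Uniform convergence.} The functions $\mu_i^+$ and $\mu_i^\pm B_j$ take values in $[0,1]$. They are determined by at most $3nd^2$ parameters, namely the entries of all $\hat\theta_l$, $M_l$ and $\beta$. Let the entries of $\hat\theta_l$ and $M_l$ range over $[-2\rho,2\rho]$, and those of $\beta$ over $[0,2T]$.

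If each parameter changes by at most $\eta$, then $\mu_i^\pm(z)$ changes by at most $2d\eta$, and each exponent $T\beta_j\mu_j^+(z)$ by at most $5dT^2\eta$. Hence $B_j(z)$ changes by at most $10dT^2\eta$, and each of our functions by at most $12dT^2\eta$. So a grid of $\exp(O(nd^2\ln(ndT)))$ parameter values approximates all these functions uniformly to within $1/T$.

Apply Hoeffding's inequality with a union bound over the grid, the functions and the rounds. For a large enough $C$, with probability at least $1-1/(4T)$,
\begin{equation}\label{eq:unif}
|\hat\E f-\E f|\le\xi_t
\end{equation}
holds in all rounds, for all these functions $f$ and all parameter values in the box. In particular it holds for the data-dependent values that the algorithm uses.

\emph{Observed widths.} For $t\ge2$, let $w_t=\mu^+_{i_t}(z_t)-\mu^-_{i_t}(z_t)\in[0,1]$ and $\bar w_t=\E[w_t\mid\mathcal H_t]$. By Azuma's inequality, $\sum_t\bar w_t\le\sum_tw_t+\sqrt{2T\ln(4T)}$ with probability at least $1-1/(4T)$.

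We assume from now on that all three events hold.

\subsection{Envy and Regret}

Consider a round that reaches the market step, and let $V_{ij}=\E[\mu_iB_j]$. By \eqref{eq:unif}, $L\le V\le U$. Player $i$'s value for player $l$'s share is $V_i\cdot Z_l$, so $X^t$ is envy-free. All other rounds use $\UAR$, which is also envy-free.

To bound the regret, suppose that $t\ge2$ and $\xi\le a/4$. Then $\hat\E[\mu_j^+]\ge a-\xi\ge a/2>\xi$ for all $j$. So the market step is reached, and $\beta_j\le4/a$ by \eqref{eq:beta}.

Let $\Gamma=(\prod_j\beta_j)^{1/n}$. By \eqref{eq:soft}, $\beta_jU_{jj}\ge1/n$. Giving bundle $j$ to player $j$ therefore shows that $n\Gamma\cdot\OPT(U)\ge1$. On the other hand, the AM--GM inequality, \eqref{eq:soft} and \eqref{eq:unif} give
\[
n\Gamma\cdot\OPT^*\le\E\Big[\max_j\beta_j\mu_j^+\Big]\le\sum_j\beta_j\big(\hat\E[\mu_j^+B_j]+\xi\big)+\frac{\ln n}T\le1+\frac{5n\xi}a.
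\]
Hence $\OPT(U)\ge(1-5n\xi/a)\OPT^*$.

Next, $\sum_jU_{ij}\ge\sum_jV_{ij}\ge a$, and $U_{ij}-L_{ij}\le\E[(\mu_i^+-\mu_i^-)B_j]+4\xi$. Since $\sum_{i,j}Z_{ij}=n$, this gives $\omega(Z)\le(\bar w_t+4n\xi)/a$. The true Nash welfare of $X^t$ is at least $\NW(Z;L)$, so \eqref{eq:cert} yields
\[
r_t\le n\,\omega(Z)+\frac1T+\frac{5n\xi_t}a\le\frac na\,\bar w_t+\frac{10n^2}a\,\xi_t.
\]
The last bound also holds when $\xi_t>a/4$, because it then exceeds one.

Finally, $w_t\le2\rho\sqrt{x_t}$, where $x_t=z_t^\top G_{i_t}^{-1}z_t\le1$. Round $t$ multiplies $\det G_{i_t}$ by $1+x_t$, and $x_t\le2\ln(1+x_t)$. Hence $\sum_tx_t\le2nd\ln(1+T)$, and the Cauchy--Schwarz inequality gives $\sum_tw_t=\tilde O(d\sqrt{nT})$. Since also $\sum_t\xi_t=\tilde O(d\sqrt{nT})$, the regret is $\tilde O(n^{5/2}d\sqrt T/a)$. \qed

\section{Proof of Theorem~\ref{thm:dichotomy}}\label{app:dichotomy}

\subsection{Part (a)}

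Run Algorithm~\ref{alg:main} on the values divided by $\max\{1,b\}$. This scaling changes neither envy-freeness nor $R_T$. We have $W(u)=g((\prod_iu_i)^{1/n})$, where $g(s)=W(s,\dots,s)$ is increasing and concave on $(0,\infty)$. So $g$ is $K$-Lipschitz on $[a/n,b]$ for some $K$. Every envy-free allocation has Nash welfare in this interval, and the benchmark is $g(\OPT(V))$. Hence the $W$-regret is at most $KbR_T$.

\subsection{Part (b)}

\emph{An unbalanced point.} A concave function on an open set is locally Lipschitz and differentiable almost everywhere. Suppose that $u_1\partial_1W=\dots=u_n\partial_nW$ at every point of differentiability. Then the locally Lipschitz function $x\mapsto W(e^{x_1},\dots,e^{x_n})$ has derivative zero almost everywhere in each direction $\mathbf e_i-\mathbf e_j$. It is therefore constant on almost every line in that direction, and by continuity on every such line. So $W$ depends only on $\prod_iu_i$, contrary to assumption.

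Hence, after renaming the players, there is a point of differentiability $u^\circ$ at which the numbers $A_i=u_i^\circ\,\partial_iW(u^\circ)$ satisfy $A_1>A_2$. All $A_i$ are positive, because $W$ is concave and strictly increasing. Put
\[
\eta=\frac{\min_iA_i}{2\max_iA_i},\qquad\kappa=\min\Big\{A_1-A_2,\ \tfrac12\min_iA_i\Big\},\qquad\epsilon=\Big(\frac{\ln T}{n(u_2^\circ)^2T}\Big)^{1/3}.
\]
We take $T$ large enough that $\epsilon\le1$ and $\epsilon T\ge2$.

\emph{Two instances.} There are $n$ equally likely types. In the first instance, $\mu_{ik}=nu_i^\circ y_{ik}$, where $y_{ii}=1$ for all $i$, $y_{21}=1$, and every other $y_{ik}$ equals $\eta$. The second instance $\mu'$ is the same except that $y'_{21}=1+\epsilon$. All means lie between $a=\eta n\min_iu_i^\circ$ and $b=2n\max_iu_i^\circ$. For an allocation $X$, let $D(X)=\sum_{i\ne k}X_{ik}$.

Under $\mu$, the identity allocation is envy-free and has utility vector $u^\circ$. By concavity, every envy-free $X$ satisfies
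\begin{equation}\label{eq:linearloss}
\begin{aligned}
W(u^\circ)-W(u(X))&\ge\sum_iA_i\Big(1-\sum_ky_{ik}X_{ik}\Big)\\
&=\sum_{i,k}X_{ik}(A_k-A_iy_{ik})\ \ge\ \kappa D(X).
\end{aligned}
\end{equation}

Under $\mu'$, put $D_1=1-X_{11}$, so that $X_{21}\le D_1\le D(X)$. Player 2's envy for player 1, divided by $u_2^\circ$, is
\[
\sum_ky'_{2k}(X_{1k}-X_{2k})\ge(1+\epsilon)(1-2D_1)-1-\big(D(X)-D_1\big)\ge\epsilon-4D(X).
\]
So every allocation that is envy-free under $\mu'$ has $D(X)\ge\epsilon/4$.

\emph{The instances cannot be told apart.} Suppose an algorithm achieves $W$-regret below $\kappa\epsilon T/4$ without envy. Let $P$ and $P'$ be the laws of its history under $\mu$ and $\mu'$, and let $\mathcal E$ be the event that $\sum_tD(X^t)<\epsilon T/4$. By \eqref{eq:linearloss}, $P(\mathcal E^c)\le1/T$. By the preceding paragraph, $P'(\mathcal E)\le1/T$.

Under $P$, the expected number of items of type 1 given to player 2 is
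\[
\frac1n\,\E\sum_tX^t_{21}\le\frac1n\Big(\frac{\epsilon T}4+1\Big)\le\frac{\epsilon T}n.
\]
These are the only observations whose distribution differs between the two instances. The chain rule for relative entropy gives
\[
\KL(P\,\|\,P')\le\frac{\epsilon T}n\cdot\frac{(nu_2^\circ\epsilon)^2}2=\frac{\ln T}2.
\]
The Bretagnolle--Huber inequality \cite[Theorem~14.2]{LS20} states that $P(\mathcal E^c)+P'(\mathcal E)\ge\frac12e^{-\KL(P\|P')}$. Thus $2/T\ge1/(2\sqrt T)$, which is false for $T>16$. Since $\kappa\epsilon T/4$ is a constant multiple of $T^{2/3}(\ln T)^{1/3}$, the claim follows. \qed

\section{Proof of Theorem~\ref{thm:tight}}\label{app:tight}

\subsection{Part (a)}

The hypothesis implies $T\ge27$ and $n\le T^{1/3}$. Let $\epsilon=\sqrt{n\ln T/(24T)}$, so that $n\epsilon\le1/2$. In the base instance,
\[
\mu_i=\big(\tfrac12+\vartheta_i,\ \tfrac12-\vartheta_i\big),\qquad\vartheta_i=\Big(i-\frac{n+1}2\Big)\epsilon.
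\]
For $1\le j<n$, instance $j$ is obtained by exchanging the means of players $j$ and $j+1$. All means lie in $[\frac14,\frac34]$.

\emph{Envy-free allocations reveal the order.} Let $X$ be envy-free in one of these instances. For players $i$ and $l$, the vector $x=X_i-X_l$ satisfies $\mu_i\cdot x\ge0\ge\mu_l\cdot x$. If $x_1=0$, this forces $x_2=0$. If $x_1>0$, it forces
\[
\frac{\mu_{i1}}{\mu_{i2}}\ge\frac{-x_2}{x_1}\ge\frac{\mu_{l1}}{\mu_{l2}}.
\]
So if $X\ne\UAR$, then $S(X)=\arg\max_iX_{i1}$ is a proper subset of the players, and it consists of those with the largest ratios $\mu_{i1}/\mu_{i2}$. In the base instance, this means that $S(X)=\{j+1,\dots,n\}$ for some $1\le j<n$. No allocation with this value of $S(X)$ is envy-free in instance $j$.

\emph{The algorithm is stuck.} Let $\mathcal E_j$ be the event that the algorithm plays an allocation other than $\UAR$, and that the first such allocation has $S(X)=\{j+1,\dots,n\}$. Draw in advance $T$ independent observations under $\UAR$, and feed them to the algorithm until it first deviates from $\UAR$. Then $\mathcal E_j$ is determined by these observations and the seed. Let $Q$ and $Q_j$ be their joint laws in the base instance and in instance $j$. The envy-freeness guarantee gives $Q_j(\mathcal E_j)\le1/T$.

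Each observation concerns player $j$ or $j+1$ with probability $2/n$, and in that case its mean differs by $\epsilon$ between the two laws. Hence
\[
\E_{Q_j}\Big[\Big(\frac{dQ}{dQ_j}\Big)^2\Big]=\Big(1+\frac2n\big(e^{\epsilon^2}-1\big)\Big)^T\le e^{4T\epsilon^2/n}=T^{1/6}.
\]
By the Cauchy--Schwarz inequality, $Q(\mathcal E_j)\le(T^{1/6}/T)^{1/2}=T^{-5/12}$. Summing over $j$ gives $Q(\bigcup_j\mathcal E_j)\le T^{-1/12}$.

Since $T^{-1/12}+1/T<1$, some run on the base instance is envy-free throughout, has regret at most $R$, and lies in no $\mathcal E_j$. Such a run plays $\UAR$ in all $T$ rounds.

\emph{The cost of being stuck.} Under $\UAR$ every player has utility $1/(2n)$. Consider instead the following allocation. Each player with $\vartheta_i>0$ gets a $2/n$ fraction of type 1, and each player with $\vartheta_i<0$ gets a $2/n$ fraction of type 2. The middle player, if there is one, gets $1/n$ of each type. Player $i$ then has utility $(1+2|\vartheta_i|)/(2n)$.

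We have $\ln(1+2x)\ge x$ on $[0,1]$, and $\sum_i|\vartheta_i|=\lfloor n^2/4\rfloor\epsilon\ge n^2\epsilon/8$. So each round of $\UAR$ has regret at least $1-e^{-n\epsilon/8}\ge n\epsilon/16$. Therefore
\[
R\ge\frac{n\epsilon T}{16}\ge\frac1{80}\,n^{3/2}\sqrt{T\ln T}.
\]

\subsection{Part (b)}

Let $\epsilon=\frac18\sqrt{m/T}$. Group the types into pairs. For each pair independently, choose one of the two types uniformly at random and give it the sign $\sigma_k=1$; give the other the sign $-1$. Set $\mu_{1k}=\frac12+\epsilon\sigma_k$ and $\mu_{2k}=\frac12-\epsilon\sigma_k$.

Let $e_k(X)$ be the fraction of type $k$ that $X$ gives to the player who values it less. By the AM--GM inequality,
\[
\NW(X;V)\le\frac12\Big(\frac12+\epsilon\Big)-\frac\epsilon m\sum_ke_k(X),
\]
with equality when all $e_k(X)$ are zero. Hence $\OPT(V)=\frac12(\frac12+\epsilon)\le\frac12$, and $r_t\ge\frac{2\epsilon}m\sum_ke_k(X^t)$.

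Fix a type $k$, and consider two instances that differ only in the signs of its pair. The relative entropy between the laws of the history is $T\cdot\frac2m\cdot\frac{(2\epsilon)^2}2=\frac1{16}$. By Pinsker's inequality, their total variation distance is less than $\frac12$. Changing the signs replaces $e_k$ by $1-e_k$, so the expectations of $e_k(X^t)$ in the two instances sum to at least $\frac12$.

Averaging over the signs, $\E[e_k(X^t)]\ge\frac14$ for all $k$ and $t$. Some instance therefore has $\E[R_T]\ge\epsilon T/2=\sqrt{mT}/16$. Since $R_T\le T$ always, and $R_T\le R$ with probability at least $1-1/T$, we also have $\E[R_T]\le R+1$. \qed

\end{document}
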